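\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{clm}{Claim}[thm]
\newcommand{\mkt}{\ensuremath{M(K_{3,3})}}
\newcommand{\mkf}{\ensuremath{M(K_{5})}}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\PG}{\mathrm{PG}(3,2)}
\newcommand{\yd}{\ensuremath{Y\textrm{-}\Delta}}

\begin{document}

\title[Binary matroids with no $M(K_{3,3})$-minor]
{A short proof of the characterization of the internally
$4$-connected binary matroids with no $M(K_{3,3})$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayhew, Royle, and Whittle proved that an internally $4$-connected binary
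matroid with no \mkt-minor is cographic, a M\"obius matroid, or one of
eighteen sporadic matroids. Their proof fills a memoir and relies on a
computer. We give a short proof that can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Tutte \cite{Tut58,Tut59} showed that a binary matroid is regular exactly when
it has no minor isomorphic to $F_7$ or $F_7^*$, and that a regular matroid is
cographic exactly when it has no minor isomorphic to \mkf\ or \mkt. For
internally $4$-connected matroids, the last of these four obstructions does
almost all the work.

\begin{thm}[Mayhew, Royle, and Whittle \cite{MRW10}]\label{main}
Let $M$ be an internally $4$-connected binary matroid. Then $M$ has no
\mkt-minor if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $M$ is cographic;
\item $M$ is a triangular or triadic M\"obius matroid; or,
\item $M$ is one of the $18$ sporadic matroids of Section~\ref{s:spor}.
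\end{enumerate}
\end{thm}

The proof in \cite{MRW10} uses blocking sequences, the splitter theorem of
Geelen and Zhou \cite{GZ06}, a connectivity lemma with nine outcomes, and
dozens of computer checks. We know of no other proof. Two special cases came
earlier. Qin and Zhou \cite{QZ04} excluded both Kuratowski graphs and their
duals, and Zhou \cite{Zho08} treated the matroids that have an \mkf-minor.

Our proof does not look for a highly connected minor that is a few elements
smaller than $M$. Suppose that $M$ is vertically $4$-connected. We contract
one element $e$, and view $M/e$ as a vertically $4$-connected \emph{core} $N$
with arbitrary \emph{pieces} attached along triangles. By induction we know
$N$. Collapsing the pieces in all possible ways produces a set $R$ of
single-element coextensions of $N$, and these are vectors in the space that
represents $N^*$. Tutte's Linking Theorem shows that every piece makes $R$
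vary, and that $R$ is not confined to one triangle of $N$. However, almost
every individual coextension that avoids \mkt\ is confined to a triangle.
Comparing these facts determines $M$. In particular, apart from \mkf, we need
only know the single-element coextensions of the matroids in the theorem.

Several ideas are taken from \cite{MRW10}: passing to vertical
$4$-connectivity by \yd\ operations, allowable triangles, the description of
five sporadic matroids by lines of the Fano plane, and the fan argument that
ends our proof. Lemma~\ref{ladder} is a version of a result obtained there with
computer assistance. Our pieces are bridges in the sense of Tutte
\cite{Tut59}, and we treat coextensions as signatures, as Gerards does in
\cite{Ger95}. We use no lemma of \cite{MRW10}. Besides Tutte's
characterizations, we quote only the three theorems in Section~\ref{s:con}.
One of them, due to Zhou, is also the starting point of \cite{MRW10}.

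Section~\ref{s:pre} contains preliminaries. Sections~\ref{s:mob}
and~\ref{s:spor} describe the M\"obius and sporadic matroids and their
coextensions. Section~\ref{s:core} develops cores and pieces, and
Section~\ref{s:proof} proves Theorem~\ref{main}. The finite checks are
written out in Appendix~\ref{s:app}.

\section{Preliminaries}\label{s:pre}

Undefined terms follow Oxley \cite{Oxl11}. A matroid is a family of vectors
over $\mathrm{GF}(2)$, the span of $X$ is $\spn X$, and to contract $X$ is to
factor out $\spn X$. Points, lines, and planes are projective. A
\emph{cocycle} is a disjoint union of cocircuits. Let $\cK$ be the class of
binary matroids with no \mkt-minor, and let $\cK_0$ consist of its members
with no \mkf-minor. The letter $\cX$ denotes either class.

\subsection{Connectivity}\label{s:con}

Let $\lambda(X)=\dim(\spn X\cap\spn{E-X})$. A matroid is \emph{vertically
$k$-connected} if $\lambda(X)\ge k-1$ whenever neither $X$ nor $E-X$ spans. We
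call it \emph{solid} if it is simple, vertically $4$-connected, and of rank at
least four. Every cocircuit of a solid matroid has rank at least four, and
every single-element contraction is vertically $3$-connected. A $3$-connected
matroid is \emph{internally $4$-connected} if $\lambda(X)\le 2$ implies that
$|X|\le3$ or $|E-X|\le3$. If such a binary matroid has at least eight
elements, then no triangle meets a triad.

\begin{thm}[Tutte's Linking Theorem; {\cite[Theorem 4.2]{GGW07}}]\label{link}
Let $X$ and $Y$ be disjoint subsets of a matroid, and let $k$ be the minimum
of $\lambda(S)$ over $X\subseteq S\subseteq E-Y$. There is an independent set
$Z\subseteq E-(X\cup Y)$, skew to each of $X$ and $Y$, such that
$r(X)+r(Y)-r(X\cup Y)=k$ after $Z$ is contracted.
\end{thm}

\begin{thm}[Seymour \cite{Sey80}]\label{split}
Let $N$ be a $3$-connected proper minor of a $3$-connected matroid $M$. If
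$|E(N)|\ge4$ and $N$ is not a wheel or a whirl, then $M$ has a minor
isomorphic to a $3$-connected single-element extension or coextension of $N$.
\end{thm}

\begin{thm}[Zhou {\cite[Corollary 1.2]{Zho04}}]\label{zhou}
An internally $4$-connected non-regular binary matroid other than $F_7$ and
$F_7^*$ has a minor isomorphic to $N_{10}$, $\widetilde K_5$,
$\widetilde K_5^*$, $T_{12}\del e$, or $T_{12}/e$.
\end{thm}

Here $N_{10}$ and $\widetilde K_5^*$ have \mkt-minors \cite{Zho04}, and
$T_{12}/e$ has an \mkf-minor. The other two are the M\"obius matroids
$\Delta_4$ and $\Upsilon_6$.

\subsection{The \yd\ operation}

A \emph{$Y$ on the line $\ell$} is a set $\{y+p:p\in\ell\}$, where $y$ is not
spanned by $\ell$ and the other elements. The \emph{\yd\ operation} replaces
this set with $\ell$. Three $Y$'s on one line form \mkt.

\begin{lem}\label{yd}
Both $\cK$ and $\cK_0$ are closed under the \yd\ operation.
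\end{lem}

\begin{proof}
Let $M'$ be obtained from $M$ by this operation. Deleting a point of $\ell$
from $M'$ gives a single-element contraction of $M$. Hence a simple minor of
$M'$ is isomorphic to a minor of $M$ unless it contains $\ell$ as a triangle.
Now \mkt\ has no triangle, and replacing a triangle of \mkf\ with a $Y$
creates an \mkt-minor.
\end{proof}

\subsection{Signatures}

Let $\Sigma(N)$ be the space of subsets of $E(N)$ modulo cocycles. Its members
are \emph{signatures}. We write $\oplus$ for addition in $\Sigma(N)$, and
$[X]$ for the subspace spanned by $X\subseteq E(N)$. The singletons represent
$N^*$ in $\Sigma(N)$. A signature is \emph{trivial} if it is zero or a
singleton.

Given $\rho\subseteq E(N)$, take a new independent vector $e$, add $e$ to each
member of $\rho$, and adjoin $e$ as an element. The resulting coextension
$N^\rho$ depends only on the signature. Its dual is $N^*$ extended by the
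vector $\rho$. A circuit is \emph{odd} if it meets $\rho$ in an odd number of
elements. A signature has a natural image in each minor of $N$: a cycle of
$N/C\del D$, with $C$ independent, takes the parity of the cycle of $N$ from
which it comes. The coextension by this image is a minor of $N^\rho$.

We say $\rho$ is \emph{admissible} if $N^\rho\in\cX$, and write $A(N)$ for the
set of admissible signatures. Here $\cX=\cK$ if $N$ has an \mkf-minor, and
$\cX=\cK_0$ otherwise. We say $N$ is \emph{rigid} if all its admissible
signatures are trivial. A triangle $T$ is \emph{allowable} if
$[T]\subseteq A(N)$.

An \emph{odd wheel} is a cyclic sequence of four odd triangles in which the
four intersections of consecutive triangles form an independent set of size
four. These triangles form a $4$-wheel, and the coextension splits its hub to
give $K_{3,3}$. So \emph{an admissible signature has no odd wheel in any
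minor}.

\begin{lem}\label{allow}
Let $N\in\cX$ be simple.
\begin{enumerate}[(i)]
\item If replacing a triangle $T$ with a $Y$ on $T$ gives a member of $\cK$,
then $T$ is allowable.
\item If $p$ and $q$ are distinct elements and $p\oplus q\in A(N)$, then
$N\cup\{p+q\}$ is in $\cX$, and $\{p,q,p+q\}$ is allowable in it.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $D=e+\spn T$. If $\rho\subseteq T$, then $N^\rho$ is a restriction of
$N\cup D$. Suppose that $N\cup D$ has a minor $K$, isomorphic to \mkt\ or
\mkf, that $N$ lacks. Then no element of $D$ is contracted, and $D\cap E(K)$
is a non-empty cocycle of rank at most three. So $K\cong\mkt$, and this
cocycle is a $Y$ on $T$. As $K$ has no triangle or parallel pair, all of $T$
is deleted. This contradicts the hypothesis.

(ii) In $N^{p\oplus q}$ the set $\{e,p+e,q+e\}$ is a $Y$ on $\{p,q,p+q\}$.
Apply Lemma~\ref{yd} and~(i).
\end{proof}

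\section{M\"obius matroids}\label{s:mob}

Let $n\ge2$, and let $t,r_0,\dots,r_{n-1}$ be a basis. With indices modulo
$2n$, put $r_{j+n}=r_j+t$ and $s_j=s_{j+n}=r_{j-1}+r_j$. The \emph{triangular
M\"obius matroid} $\Delta_{n+1}$ consists of $t$, the \emph{rim elements}
$r_j$, and the \emph{spokes} $s_j$. For odd $n$, deleting the $r_j$ with $j$
odd gives the \emph{triadic M\"obius matroid} $\Upsilon_{n+1}$. Thus
$\Delta_3\cong F_7$ and $\Upsilon_4\cong F_7^*$.

Let $G$ be the M\"obius ladder on $\mathbb Z_{2n}$, in which $r_j$ joins $j$
to $j+1$ and $s_j$ joins $j$ to $j+n$. The cocycles of $\Delta_{n+1}$ are the
even subgraphs of $G$, with $t$ added when the number of spokes is odd. In
particular $\Delta_{n+1}\del t=M^*(G)$. Also, $\Delta_{n+1}/t$ is the cycle
matroid of a wheel with hub $h$ and rim vertices $w_j$, $j\in\mathbb Z_n$. In
it $s_j=w_{j-1}w_j$, and both $r_j$ and $r_{j+n}$ join $h$ to $w_j$.

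\begin{prop}\label{mobfree}
Every M\"obius matroid is in $\cK$.
\end{prop}

\begin{proof}
Take the least $n$ such that $\Delta_{n+1}$ has an \mkt-minor. This minor
retains $t$, since deleting or contracting $t$ gives a cographic matroid. No
rim element is contracted, as that makes $t$ parallel to another element. No
spoke is contracted, as that gives $\Delta_n$ up to parallel elements. No
spoke is deleted, as that gives a planar graph, namely the join of $K_2$ and a
path. So $n=4$, and the minor contains the $5$-circuit formed by $t$ and the
spokes. But $K_{3,3}$ is bipartite.
\end{proof}

For the rest of this section, $n\ge3$ and $A=A(\Delta_{n+1})$. The \emph{star}
$S_j=\{r_{j-1},r_j,s_j\}$ is a triangle. Let $\partial\rho$ be the set of
vertices $j$ such that $S_j$ is odd. It determines $\rho$ up to the addition
of $t$. The double cover of $G$ that changes sheets along spokes is the
\emph{prism} $C_{2n}\mathbin\square K_2$. Two walks in the prism with the same
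ends project to the same signature.

A signature is \emph{local} if it lies in some $[S_j]$. It is then zero, an
edge, a $2$-path, or a star. The \emph{faces} $\{r_j,s_j,r_{j+n},s_{j+1}\}$
are the only cocircuits of size four. A \emph{diagonal} is a $2$-path that
contains a spoke. Therefore, for $v\ne w$, the space $[S_v]\cap[S_w]$ is
spanned by an edge if $v$ and $w$ are adjacent, is spanned by a diagonal if
they are opposite on a face, and is zero otherwise. When $n=3$ we have
$G=K_{3,3}$. In this case $\Pi_0$ and $\Pi_1$ denote the spaces of signatures
$\rho$ for which $\partial\rho$ contains only even, or only odd, vertices.

\begin{lem}\label{ladder}
Every member of $A$ other than $t$ is local. Consequently every allowable
triangle of $\Delta_{n+1}$ is a star.
\end{lem}

\begin{proof}
Let $\rho\in A$, and first let $n=3$. If $\partial\rho$ contains two even and
two odd vertices, then their stars form an odd wheel. So $\partial\rho$ is
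empty, a pair, or a closed neighbourhood. For a non-adjacent pair, both
possible signatures are $2$-paths. Up to symmetry, three signatures remain to
be excluded. Let $\tau_j=\{t,r_j,r_{j+3}\}$. For $r_0\oplus t$ we have the odd
wheel $S_0,S_1,\tau_1,\tau_2$. For $S_1\oplus t$ we have $S_0,S_1,S_2,\tau_2$.
For $s_0\oplus t$, contracting $t$ in the coextension gives \mkf.

Now let $n\ge4$. Keeping any three spokes, and one rim edge from each of the
six arcs between their ends, gives a $\Delta_4$-minor. (In $G$, the other
spokes are deleted and the other rim edges are contracted.) The image of
$\rho$ in this minor is local or equal to $t$.

Suppose that $|\partial\rho|=2$. Then $\rho$ comes from a shortest path in the
prism. If it is not local, then by symmetry it is
$r_0\oplus\dots\oplus r_{k-1}$ with $3\le k\le n$, or
$s_0\oplus r_0\oplus\dots\oplus r_{k-1}$ with $2\le k<n$. In the first case
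keep $s_1,s_2,s_k,r_0,r_1,r_2$. In the second keep $s_0,s_1,s_k,r_0,r_1$. In
both cases the image is an edge plus $t$, a contradiction.

Suppose that $|\partial\rho|\ge4$. Up to $t$, we can represent $\rho$ by a set
$J$ of rim edges. Choose four edges around the rim that are alternately in and
out of $J$. Some $\Delta_4$-minor keeps all four. This is clear if they lie in
at most three of the pairs $\{r_j,r_{j+n}\}$. Otherwise, because the ladder is
twisted, two cyclically consecutive pairs among the four have their chosen
edges on opposite sides of the ladder. We then keep a spoke in each of the
other three gaps.

The image of $\rho$ must be a star, centred at $w$ say. In $\Delta_4$, a star
plus a rim edge outside it is inadmissible. Since we may change the kept edge
on any arc, membership of $J$ is constant on each of the four arcs not ending
at $w$. Thus $\partial\rho$ consists of $w+n$ and an odd number of vertices of
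the other two arcs, with first member $x<w$ and last member $z>w$. If
$z\ge w+2$, keep $s_x,s_{z-1},s_z$ and $r_{x-1},r_x,r_{z-1},r_z,r_{z+n-2}$.
The image then has four consecutive odd stars, which is impossible. So
$z=w+1$, and symmetrically $x=w-1$. Hence $\rho$ is $S_w$ or $S_w\oplus t$.
Keeping $s_{w-1},s_w,s_{w+1}$ excludes the latter.

Finally, a triangle that is not a star contains $t$, and an edge plus $t$ is
not local.
\end{proof}

\begin{lem}\label{step}
Let $u$ be $t$, an edge, or a $2$-path. If $\rho$ and $\rho'=\rho\oplus u$ are
in $A$, then one of the following holds:
\begin{enumerate}[(i)]
\item $\rho,\rho'\in[S_j]$ for some $j$;
\item $\{\rho,\rho'\}=\{0,t\}$;
\item $n=3$, $u$ is not an edge, and $\rho,\rho'\in\Pi_i$ for some $i$; or,
\item $n=3$, $u$ is a $2$-path, and $\rho$ and $\rho'$ are the stars at its
ends.
\end{enumerate}
\end{lem}

\begin{proof}
Two local signatures differ by $t$ only if they are $2$-paths forming a
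$4$-cycle with one spoke, and then $n=3$. This gives (ii) or (iii) whenever
$t\in\{u,\rho,\rho'\}$. So assume that all three are local, and let
$\partial u=\{a,b\}$.

If $\rho$ and $\rho'$ are stars, then two closed neighbourhoods differ in just
$a$ and $b$, so (iv) holds. If only $\rho$ is a star, say $S_w$, then $a$ and
$b$ lie in $\partial\rho$. So $u$ or $u\oplus t$ is in $[S_w]$. In the first
case (i) holds. In the second, $\rho'$ is an edge plus $t$, which is
impossible.

Otherwise we may lift to the prism, where $\rho$ and $\rho'$ join a vertex $y$
to $a$ and $b$ by paths of length at most two. The prism is bipartite, so (i)
holds unless $a$, $b$, and $y$ are pairwise at distance two. In that case they
have a common neighbour if $n\ge4$, giving (i), while (iii) holds if $n=3$.
\end{proof}

\section{Sporadic matroids}\label{s:spor}

We use the names in \cite[Appendix B]{MRW10}, apart from three abbreviations.
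The matroids fall into groups of eight, five, and five.

\subsection{Rank four}\label{s:four}

A subset of $\PG$ is solid exactly when two planes do not cover it, that is,
when its complement contains no $4$-circuit. Such a complement is independent,
or is a $5$-circuit, or consists of a line and part of a skew line. The solid
matroids of rank four are therefore as follows.
\begin{center}
\begin{tabular}{l|l}
complement & matroid\\\hline
$0,1,2,3,4$ independent points & $\PG$, $M_{4,14}$, $M_{4,13}$, $D_{12}$, $M_{4,11}$\\
a $5$-circuit & \mkf\\
a line and $0,1,2,3$ points of a skew line & $C_{12}$, $C_{11}$, $\Delta_4$, $M^*(K_{3,3})$
\end{tabular}
\end{center}
All but the last two are sporadic. Let $K_5$ have vertex set $\mathbb Z_5$,
and let $z_i$ be the sum of two disjoint edges that avoid $i$. The matroids in
the first row are obtained by adding some of the $z_i$ to \mkf. We take
$M_{4,11}=\mkf\cup\{z_0\}$. The last entry of the table gives the following
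test.

\begin{lem}\label{quad}
Let $\Pi$ be a plane, and let $d_1,\dots,d_4$ be independent vectors in one
coset of $\Pi$. Together with the points of $\Pi$ other than $d_1+d_2$ and
$d_3+d_4$, they form $M^*(K_{3,3})$.
\end{lem}

\subsection{Coextensions of \mkf}\label{s:k5}

Let $a_0,\dots,a_4$ be a basis, indexed modulo five. Put $c_i=a_i+a_{i+1}$,
$g=\sum a_i$, and $f_i=g+a_i=c_{i+1}+c_{i+3}$. Define
\[
P_{11}=\{a_i,c_i:i\in\mathbb Z_5\}\cup\{g\},\qquad
P_{12}=P_{11}\cup\{f_0\},\qquad P_{13}=P_{12}\cup\{f_1\}.
\]
These are $T_{12}/e$, $M^b_{5,12}$, and $M_{5,13}$. Contracting $g$ in
$P_{11}$ gives \mkf, where $a_i$ joins $i$ to $i+1$ and $c_i$ joins $i$ to
$i+2$. So $P_{11}$ is the coextension of \mkf\ by the pentagon
$\{a_0,\dots,a_4\}$. The coextension by two disjoint edges is $M_{5,11}$.
Finally, Kingan's matroid $T_{12}$ \cite{Kin97} is the coextension of $P_{11}$
by $\rho_*=\{c_0,\dots,c_4\}$. Note that $T_{12}\del g\cong\Upsilon_6$.

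\subsection{Lines of the Fano plane}\label{s:fano}

Let $\cL$ be a set of lines in a plane $\Pi$. Take a $Y$ on each $L\in\cL$,
say $Y_L=\{y_L\oplus p:p\in L\}$, together with the points of $\Pi$ that lie
on no line of $\cL$. Let $N_\cL$ be the \emph{dual} of this matroid. Thus
$\Pi\subseteq\Sigma(N_\cL)$, and the sets $Y_L$ are disjoint triangles of
$N_\cL$. Up to symmetry there are five choices with $|\cL|\ge4$. Four lines
give $M^a_{5,12}$ if three are concurrent, and $M_{6,13}$ otherwise. Five,
six, and seven lines give $M_{7,15}$, $M_{9,18}$, and $M_{11,21}$.

Three non-concurrent lines give $\Delta_4$. To see this, take $\Pi=\Pi_1$. The
even subsets of $S_0$, $S_2$, and $S_4$ form three such lines, each of these
stars is a $Y$ on its line, and $t$ is the uncovered point.

\subsection{Coextensions of sporadic matroids}

The next three lemmas are proved in Appendix~\ref{s:app}.

\begin{lem}\label{sporfree}
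The $18$ sporadic matroids are in $\cK$.
\end{lem}

\begin{lem}\label{sporsig}
\begin{enumerate}[(i)]
\item An admissible signature of \mkf\ is trivial, a pair of disjoint edges,
or a pentagon. Every three-edge path is equivalent to a pentagon. Adding a
chord to a pentagon, or removing two disjoint edges from it, gives an
inadmissible signature.
\item An admissible signature of $M_{4,11}$ is an edge $0i$, or lies in $[T]$
for a triangle $T$ containing $z_0$.
\item An admissible signature of $P_{11}$ is trivial or equal to $\rho_*$.
\item The matroids $C_{11}$, $C_{12}$, $D_{12}$, $M_{4,13}$, $M_{4,14}$,
$\PG$, $P_{12}$, $P_{13}$, and $T_{12}$ are rigid.
\item If $|\cL|\ge4$, then
$A(N_\cL)\subseteq\Pi\cup\bigcup_{L\in\cL}[Y_L]$.
\end{enumerate}
\end{lem}

\begin{lem}\label{ups}
A $3$-connected member of $\cK$ with a proper $\Upsilon_6$-minor has a
$\Delta_4$- or \mkf-minor.
\end{lem}

By Lemma~\ref{sporsig}, an allowable triangle of $M_{4,11}$ contains $z_0$,
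and an allowable triangle of $N_\cL$, with $|\cL|\ge4$, is some $Y_L$. The
other matroids in that lemma have no allowable triangles. For $P_{11}$, note
that $\rho_*$ is not a sum of two elements: it is odd on all five triangles
$\{a_i,a_{i+1},c_i\}$, while each element is in at most two of them.

\section{A connectivity lemma}\label{s:core}

\subsection{Cores}

Let $V_0$ be a subspace of the span of $M$. The elements outside $V_0$ form a
matroid modulo $V_0$, whose components we call \emph{pieces}. Suppose that
each piece $P$ has $\spn P\cap V_0$ equal to a line $T_P$. Let $N$ be the set
of points of $V_0$ that are elements of $M$ or lie on some $T_P$. If $N$ spans
$V_0$ and is solid, we call $N$ a \emph{core} of $M$.

\begin{lem}\label{core}
A vertically $3$-connected binary matroid with a solid minor $K$ has a core
with a $K$-minor.
\end{lem}

\begin{proof}
Choose $V_0$ minimal such that each $\spn P\cap V_0$ is a line, and $N$ spans
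$V_0$ and has a $K$-minor. The whole space is a candidate. Suppose that $N$
has a partition $(X,Y)$ into non-spanning sets such that
$W=\spn X\cap\spn Y$ has dimension at most two. Contract $N$ onto a spanning
copy of $K$. The images of $\spn X$ and $\spn Y$ cover $K$ and meet in the
image of $W$. Since $K$ is solid, one of them, say the first, is the whole
space. So the points of $X\cup W$ have a $K$-minor.

Each line $T_P$ lies in $\spn X$ or in $\spn Y$. Replace $V_0$ with $\spn X$.
The pieces with $T_P\subseteq\spn X$ are unchanged. There is at least one
further piece, and the span of each further piece meets $\spn X$ inside $W$.
By vertical $3$-connectivity, $W$ is a line and each of these pieces spans it.
This contradicts the minimality of $V_0$.
\end{proof}

\subsection{Pieces}

From here until Proposition~\ref{solid}, $M\in\cX$ is solid, $e\in E(M)$, and
$N$ is a core of $M/e$ with at least ten elements. Let $U$ be the preimage of
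$V_0$ in the span of $M$. For a piece $P$, let $F_P\subseteq U$ be the plane
over $T_P$. Thus $\spn P\cap U\subseteq F_P$.

A \emph{lift} of a set of points of $N$ selects one of the two preimages of
each point. A lift of $T_P$ is \emph{even} if it is a line, and \emph{odd} if
its points sum to $e$. To \emph{reduce} $P$ is to delete some of its elements
and contract a subset that is independent modulo $U$. This does not affect $U$
or the other pieces. We say $P$ \emph{offers} an even lift if it reduces to a
$Y$ on that line, and \emph{offers} an odd lift if it reduces to those three
points.

Two elements with sum $e$ are \emph{twins}. A piece is \emph{plain} if it
consists of four independent vectors $d,d+e,d',d''$ in one coset of $F_P$. A
plain piece offers exactly two lifts. Both are even and contain $d'+d''$.

\begin{lem}\label{piece}
Let $P$ be a piece.
\begin{enumerate}[(i)]
\item $P$ offers at least two even lifts.
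\item Suppose that $P$ offers no odd lift. Then either $P$ is plain, or $P$
reduces to five vectors $d,d+e,d',d'+e,d''$ in one coset of $F_P$, with
$d,d',d''$ distinct modulo $e$. In the latter case $P$ offers all four even
lifts.
\item Suppose that $P$ offers an odd lift and only two even lifts, which meet
in the point $c$. Then the odd lift has the form $\{p,q,c\}$. Moreover, $P$
reduces to five vectors that form \mkt\ together with the four points of $F_P$
off the line $\spn{p,q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C\subseteq P$ have rank at least three. Since $M$ is solid, every set
between $C$ and $P$ has $\lambda\ge3$ in $M$, and hence in $P\cup F_P$.
Theorem~\ref{link} gives the following statement.
\begin{itemize}
\item[$(*)$] There is a set $Z\subseteq P-C$, skew to $C$ and independent
modulo $U$, such that $C$ spans $F_P$ after $Z$ is contracted.
\end{itemize}

(i) A cocircuit $D$ of $P$ modulo $U$ is a cocircuit of $M$. Apply $(*)$ to
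$D$, extend $Z$ to a basis of $P-D$ modulo $U$, and contract it. Then $D$ lies
in one coset of $F_P$ and contains four independent vectors. At least two
triples of these are distinct modulo $e$, and they are $Y$'s on different even
lifts.

(ii) Suppose that $C\cup e$ is a circuit, where $C\subseteq P$ and $|C|\ge3$.
After applying $(*)$, the set $C$ is independent, sums to $e$, and spans
$F_P$. Keep three elements of $C$ whose coordinate functionals are independent
on $F_P$, and contract the rest of $C$. The three become a basis of $F_P$ with
sum $e$, which is an odd lift. So there is no such $C$. Since $P$ spans $e$,
it contains twins. Furthermore, no circuit of $M/e$ in $P$ with at least three
elements contains a twin, since either it or the circuit obtained by
exchanging the twins would sum to $e$.

If $P$ has two pairs of twins, reduce it as in (i) to a cocircuit containing
both. This is possible because $P$ is connected modulo $U$. The pairs remain
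distinct modulo $e$, as no circuit of $M/e$ in $P$ meets both. This gives the
five vectors.

If $P$ has one pair of twins, then every cocircuit $D$ contains it. Indeed,
$D\cup Z$ spans $e$ and so contains the pair, while $Z$ cannot contain both
twins. Hence $P$ has rank one modulo $U$. It has only three points modulo $e$,
since a fourth would give a $4$-circuit through a twin. So $P$ is plain.

(iii) The two even lifts through $c+e$ are not offered. The odd lift contains
points $p$ and $q$ that span one of them, say $m$. If $c+e$ is in the odd
lift, we take $p=c+e$. Let $Z$ be a basis of $P$ modulo $U$ whose contraction
turns two elements into $p$ and $q$. Let $C_p$ and $C_q$ be their fundamental
circuits modulo $U$. If these share $z\in Z$, then contracting $Z-z$ leaves
$\{z,z+p,z+q\}$, a $Y$ on $m$. So they are disjoint, and skew modulo $U$.

Apply Theorem~\ref{link} to $C_p$ and $C_q$ in the connected matroid $P$
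modulo $U$. Contract the resulting set one element at a time, stopping just
before the circuits cease to be skew. The next element is spanned by their
union, but by neither alone. Contracting all but a suitable element of each of
$Z\cap C_p$ and $Z\cap C_q$, we reduce $P$ to
\[
z_1,\quad z_1+p,\quad z_2,\quad z_2+q,\quad z_1+z_2+w,\qquad\text{where }w\in F_P.
\]
If $w\in\spn{p,q}$, then contracting the last vector leaves a $Y$ on $m$. So
$w\notin\spn{p,q}$. Contracting $z_2$ or $z_2+q$ now produces a $Y$ on either
of the other two lines through $p$. Hence $p\ne c+e$, and the odd lift is
$\{p,q,c\}$.

Regard $p,q,w$ as the edges $13,24,12$ of a $K_4$. The five vectors join one
new vertex to $1$ and $3$, join another to $2$ and $4$, and join the new
vertices to each other. The points off $m$ form the cycle $1234$. This graph
is $K_{3,3}$.
\end{proof}

\subsection{Choices}

A \emph{source} of a point $p\in E(N)$ is an element of $M$ lying in $U$ over
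$p$, or a piece $P$ with $p\in T_P$. A \emph{choice} selects an offered lift
for each piece, and a source for each point. It determines a lift of $E(N)$,
which together with $e$ forms a coextension $N^\rho$. Let $R$ be the set of
signatures $\rho$ of all choices.

Each such $N^\rho$ is obtained from $M$ by minors and \yd\ operations. By
Lemmas~\ref{yd} and~\ref{allow},
\[
N\in\cX,\qquad R\subseteq A(N),\qquad\text{and every $T_P$ is allowable},
\]
provided that $N$ has an \mkf-minor whenever $M$ does. We assume this from now
on. If there are no pieces, then $R=\sigma\oplus[B]$, where $\sigma\in R$ and
$B$ is the set of points that have both preimages in $M$.

\begin{lem}\label{nonlocal}
There is no triangle $T$ of $N$ such that $R\subseteq[T]$.
\end{lem}

\begin{proof}
Suppose otherwise. As $N$ is solid, $[T]$ contains no element outside $T$. So
no choice can be altered at just one point outside $T$.

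Let $P$ be a piece with $T_P\ne T$. The differences between its lifts lie in
$[T]\cap[T_P]$. If $T$ meets $T_P$, then $T\cup T_P$ has rank three and
contains no cocircuit. The intersection is then spanned by the common point,
contradicting Lemma~\ref{piece}(i). So the triangles are disjoint. If the
intersection has dimension at least two, then $\lambda_N(T\cup T_P)\le2$,
which forces $r(N)=4$ and $|E(N)|\le9$. Hence $P$ offers just two lifts, and is
plain. They differ at two points $\alpha_P$ and $\beta_P$. Then
$\alpha_P\oplus\beta_P\in[T]$, and neither point has another source.

Suppose that there are $k$ such pieces. Let $E'$ be the complement in $N$ of
$T$ and all the points $\alpha_P$ and $\beta_P$. Each point of $E'$ has the
same lift in every choice. Since $R\subseteq[T]$, these lifts do not span $e$.
The relations $\alpha_P\oplus\beta_P\in[T]$ give $k$ independent cocycles of
$N$ that avoid $E'$. So the lifts of $E'$ span a subspace $U'$ of codimension
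at least $k+1$ in $U$.

Let $X$ consist of $e$, the elements in $U$ over $T$, the pieces on $T$, and
the twins in the other $k$ pieces. Then $E(M)-X$ is spanned by $U'$ and one
element from each of these $k$ pieces. If the pieces on $T$ have total rank
$m$ modulo $U$, then
\[
r(M)=\dim U+m+k,\qquad r(X)\le3+m+k,\qquad r(E(M)-X)\le\dim U-1.
\]
So neither side spans, and $\lambda(X)\le2$. This is a contradiction.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\subsection{The possible cores}

We keep the notation of Section~\ref{s:core}, and take each possibility for
$N$ in turn.

\begin{lem}\label{smallcore}
Suppose that $N$ is one of the matroids in Lemma~{\rm\ref{sporsig}(i)--(iv)}.
Then $M$ is isomorphic to $P_{11}$, $P_{12}$, $P_{13}$, or $T_{12}$.
\end{lem}

\begin{proof}
First let $N=M_{4,11}$. Represent each signature by a set that avoids the
edges at $0$. For an admissible signature, the edges in this set form a
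matching or a copy of $K_{1,3}$ on $\{1,2,3,4\}$. Two such graphs cannot
differ only within a perfect matching unless both lie in it. So a piece $P$
would force $R\subseteq[T_P]$, by Lemma~\ref{piece}(i). Hence there are no
pieces, and $R=\sigma\oplus[B]$. If $0i\in R$, then $R\subseteq[\{0i\}]$.
Otherwise all the graphs are matchings, and $R$ contains their union. In
either case Lemma~\ref{nonlocal} is contradicted.

In the other cases $N$ has no allowable triangle, so again
$R=\sigma\oplus[B]$. We cannot have $\sigma\cup B$ contained in a set of two
elements, since $e$ would then be in a cocycle of size at most three. In
particular, not all members of $R$ are trivial. So $N$ is not rigid. If
$N=P_{11}$, then $R=\{\rho_*\}$, as $\rho_*$ is not a sum of two elements.
Thus $M\cong T_{12}$.

Let $N=\mkf$. Adding a third edge to two disjoint edges gives a pentagon or an
inadmissible signature. So $R$ contains a pentagon, since otherwise
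$\sigma\cup B$ lies in a set of two edges. Then $B$ consists of at most two
consecutive edges of this pentagon, and $M$ is $P_{11}$, $P_{12}$, or $P_{13}$.
\end{proof}

\begin{lem}\label{fanocore}
Suppose that $N=N_\cL$, where either $|\cL|\ge4$, or $N\cong\Delta_4$ and
$R\subseteq\Pi$. Then $M\cong N_{\cL'}$ for some $\cL'$ with $|\cL'|\ge4$.
\end{lem}

\begin{proof}
Every piece lies on some $Y_L$. (For $\Delta_4$, the other stars have no
non-zero signature in $\Pi$.) These triangles are disjoint, so choices on them
are made independently. Suppose that $|\cL|\ge4$ and that some member of $R$
lies in $[Y_L]-\Pi$. Any choice can be altered on $Y_L$ to agree with this
one, and its signature then lies in $[Y_L]$, by Lemma~\ref{sporsig}(v). So
$R\subseteq[Y_L]$, contradicting Lemma~\ref{nonlocal}. Thus $R\subseteq\Pi$ in
all cases.

No odd subset of $Y_L$ is in $\Pi$. So no piece offers an odd lift, and a
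point at which the lifts of a piece vary has no other source. Reduce each
non-plain piece to five vectors, as in Lemma~\ref{piece}(ii). This does not
change $R$. Modulo $e$, each piece is now a $Y$ with one or two elements
doubled. Any other twins lie over the uncovered point of $\Pi$, of which there
is at most one.

We pass to the dual. Replacing the triangle $Y_L$ with a $Y$ corresponds to
replacing the triad $Y_L$ with the line $L$. If the fixed point of a plain
piece is also an element, then we have instead a coextension by the other two
points. In the dual this keeps $Y_L$ and adds one point of $L$. Twins become
series pairs. So the dual of the reduced matroid is built as follows. Start
with points of $\Pi$ and $Y$'s on some lines of $\cL$, where these points and
lines cover $\Pi$. Replace $k$ of the points, $u_1,\dots,u_k$, with pairs
$\{x_i,x_i\oplus u_i\}$, where the $x_i$ are new independent vectors. Then add
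\[
e=\sigma\oplus x_1\oplus\dots\oplus x_k.
\]
Contracting one element of each pair amounts to making a choice, so
$R=\sigma\oplus\spn{u_1,\dots,u_k}$. Let $W=\spn R$, and let $X$ consist of
$e$ and the $k$ pairs. As $M^*$ has no circuit of size at most three, $k\ne0$.

Suppose that $k\ge2$ and $W=\Pi$. Relabel, and contract one element of each
pair with $i\ge3$, so that $\sigma,u_1,u_2$ is a basis of $\Pi$. We may assume
that $u_1$ comes from a piece on $Y_L$. Contracting $y_K\oplus p$ turns the
rest of $Y_K$ into $K-p$. Do this to every remaining $Y_K$, with $p=u_1$ if
$K=L$, and $p=K\cap L$ otherwise. All points of $\Pi$ other than $u_1$ and
$u_2$ are now present. Contracting $e$ turns the first two pairs into
\[
x_1,\quad x_1\oplus u_1,\quad x_1\oplus\sigma,\quad x_1\oplus\sigma\oplus u_2.
\]
By Lemma~\ref{quad}, $M^*$ has an $M^*(K_{3,3})$-minor, a contradiction.

Suppose that $k\ge2$ and $W\ne\Pi$. A non-plain piece on $Y_L$ would give
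$W=\spn L\subseteq[Y_L]$, contradicting Lemma~\ref{nonlocal}. So no reduction
was made. Now $\lambda(X)\le\dim W\le2$. Also, $X$ has $2k+1$ elements and
rank at most $k+2$ in $M^*$, so it contains a cocircuit of $M$. Finally, there
are at least $k-1$ pieces, so $r_M(X)\le k+1<r(M)$. Thus $M$ is not solid.

Hence $k=1$, and again no reduction was made. The set $X$ is a $Y$ on the line
$W$, and $W\notin\cL$ by Lemma~\ref{nonlocal}. So $M^*$ consists of $Y$'s on a
set $\cL'$ of distinct lines, and points that cover the rest of $\Pi$. As
$M^*$ has no circuit of size at most three, $M\cong N_{\cL'}$. Since
$r(M)\ge5$, we have $|\cL'|\ge4$.
\end{proof}

\begin{lem}\label{mobcore}
Suppose that $M\in\cK_0$ and $N=\Delta_{n+1}$, where $n\ge3$. Then either
$M\cong\Delta_{n+2}$, or $n=3$ and $R$ is contained in $\Pi_0$ or $\Pi_1$.
\end{lem}

\begin{proof}
Assume that the second outcome fails. Write
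\[
\alpha=r_0,\qquad\beta=s_0,\qquad\gamma=r_{-1},\qquad\delta=r_n,\qquad
\varepsilon=s_1.
\]
Then $S_0=\{\alpha,\beta,\gamma\}$, and $f=\{\alpha,\beta,\delta,\varepsilon\}$
is the face on which $0$ is opposite $n+1$. In the wheel $N/t$, the members of
$f$ are the edges at $w_0$. Consider a lift of $N$ whose signature is a subset
of $f$. Adding $e$ and contracting the lift of $t$ gives the \emph{split
wheel}, in which $w_0$ is replaced by two vertices $x$ and $x'$ joined by $e$.
The two lifts of a member of $f$ are its copies at $x$ and at $x'$, and the
signature is the set of members placed at $x'$.

\smallskip
\noindent\textbf{Case 1.} \emph{There are no pieces.}
Write $R=\sigma\oplus[B]$. If $t\in B$, then Lemma~\ref{step} shows that
$R=\{0,t\}$, or that $n=3$ and $R\subseteq\Pi_0\cup\Pi_1$. In the latter case
$B=\{t\}$, so $R$ lies in one $\Pi_i$. Both are excluded, the first by
Lemma~\ref{nonlocal}. That lemma also shows that $B\ne\emptyset$.

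By Lemma~\ref{step}, $R$ contains an edge or star $q$, and each $p\in B$ lies
in a common $[S_j]$ with $q$. By Lemma~\ref{nonlocal}, $q$ is an edge, and
$B-q$ contains edges $p$ and $p'$ at different ends of $q$. The $3$-path
$p\oplus q\oplus p'$ is local, so it equals an edge $q'$, and $p,q,p',q'$ is a
face. Every member of $B$ meets both $q$ and $q'$, so $B=\{p,p'\}$. We may take
the face to be $f$.

If $B=\{\beta,\varepsilon\}$, then in the split wheel both $x$ and $x'$ are
adjacent to $h$, $w_{-1}$, and $w_1$. This gives a $K_5$-minor. So
$B=\{\alpha,\delta\}$, and $M$ is obtained from $N$ by adding $e$, $r_0+e$,
and $r_n+e$, and replacing $s_1$ with $s_1+e$. This is $\Delta_{n+2}$, with
$e$ as a spoke.

\smallskip
\noindent\textbf{Case 2.} \emph{There is a piece $P$.}
By Lemma~\ref{ladder} and symmetry, $T_P=S_0$. Consider two choices in which
$P$ is the source of all of $S_0$, and which differ only in that they select
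different even lifts for $P$. We call their signatures a \emph{couple}. They
differ by a $2$-path in $S_0$, and $S_0$ is even in both.

\begin{clm}\label{c1}
Every couple lies in some $[S_j]$.
\end{clm}

\begin{proof}
Let $\rho,\rho'$ be a counterexample. The stars in Lemma~\ref{step}(iv) are
odd on $S_0$. So $n=3$ and $\rho,\rho'\in\Pi_1$. Let $j$ be even, and let $u$
be an odd subset of $S_j$. Then $j$ is the only even vertex of
$\partial(\rho\oplus u)$, so $\rho\oplus u$ is admissible only if
$\rho\in[S_j]$. The same holds for $\rho'$. Hence we cannot alter both choices
by $u$ when $j\ne0$, or either choice when $j=0$.

A piece on $S_i$, with $i$ odd, would let us alter both choices by a non-empty
subset $u$ of $S_i-S_0$. By the last paragraph $|u|=2$. Then
$\partial(\rho\oplus u)$ has exactly two even vertices, so
$\partial\rho=\emptyset$. Likewise $\partial\rho'=\emptyset$, which is absurd.
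So all pieces lie on the disjoint triangles $S_0,S_2,S_4$. Choices on these
are independent, and none admits an odd alteration. Thus $R\subseteq\Pi_1$,
contrary to assumption.
\end{proof}

By Lemma~\ref{nonlocal}, some couple lies outside $[S_0]$, and we can form it
using any two even lifts of $P$. By Claim~\ref{c1}, these lifts differ by a
diagonal. Among any three even lifts, two differ by $\alpha\oplus\gamma$,
which is not a diagonal. So $P$ offers exactly two even lifts, and by symmetry
they differ by $\alpha\oplus\beta$. We call $f$ the \emph{face of $P$}. We say
$P$ is \emph{pure} if it offers no odd lift and is the only source of $\alpha$
and $\beta$.

\begin{clm}\label{c2}
If $P$ is pure, then $R\subseteq[S_0]\cup[S_{n+1}]$. Otherwise
$R-[S_0]=\{\delta,\varepsilon,\alpha\oplus\varepsilon\}$.
\end{clm}

\begin{proof}
Take a choice with signature outside $[S_0]$. Changing it on $S_0$ gives a
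couple $\rho,\rho'$ in $[S_{n+1}]-[S_0]$. If $\rho\oplus\gamma$ and
$\rho'\oplus\gamma$ were both admissible, then Lemma~\ref{step} would put
$\alpha\oplus\beta$ in $[S_{-1}]$, which is false. Together with
Lemma~\ref{piece}(iii), this shows that all sources agree on the lift of
$\gamma$. So the original signature is one of $\rho$, $\rho'$,
$\rho\oplus\alpha$, and $\rho'\oplus\alpha$.

If $P$ is pure, only the first two occur. Otherwise one of the last two is in
$R$, say $\rho\oplus\alpha$. By Lemma~\ref{step}, $\rho\in[S_1]\cap[S_{n+1}]$.
So $\rho=\varepsilon$ and $\rho'=\delta$. The same argument shows that
$\rho'\oplus\alpha$ is inadmissible.
\end{proof}

\begin{clm}\label{c3}
$P$ is plain, and is the only source of the spoke $\beta$.
\end{clm}

\begin{proof}
If not, then $P$ offers an odd lift or $\beta$ has another source. By
Claim~\ref{c2}, this produces a choice with signature
$\alpha\oplus\varepsilon$. Reduce the other pieces according to this choice,
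and form the split wheel with $\alpha,\varepsilon$ at $x$ and $\beta,\delta$
at $x'$. The plane $F_P$ is spanned by the complete graph on
$\{h,w_{-1},x,x'\}$. Contract $s_1,\dots,s_{n-2}$. Then $e$ and the lifts of
points outside $S_0$ supply every edge of this complete graph except
$x'w_{-1}$.

An odd lift offered by $P$ must be $\{hx,x'w_{-1},hw_{-1}\}$. In that case
Lemma~\ref{piece}(iii) gives an \mkt-minor. Otherwise $P$ is plain, so it is a
new vertex joined to all of $h,w_{-1},x,x'$. The other source of $\beta$
supplies $x'w_{-1}$, and we have \mkf.
\end{proof}

These claims apply to every piece, each with its own face.

\begin{clm}\label{c4}
$P$ is pure.
\end{clm}

\begin{proof}
Suppose not, so that $\delta,\varepsilon,\alpha\oplus\varepsilon\in R$. Apply
Claim~\ref{c2} to another piece, on $S_z$ say, where $z'$ is opposite $z$ on
its face. Then $\delta,\varepsilon\in S_z\cup S_{z'}$. So that face contains
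the spoke $\varepsilon$. If it is not $f$, then $\{z,z'\}=\{2,n+1\}$, because
$\delta\in S_z\cup S_{z'}$. But $\alpha\oplus\varepsilon$ is in neither
$[S_2]$ nor $[S_{n+1}]$, and is not a diagonal of that face. Hence every piece
has face $f$. Moreover, no point $p$ outside $f$ has two lifts available,
since $\delta\oplus p\notin[S_0]\cup\{\delta,\varepsilon,\alpha\oplus\varepsilon\}$.

Contracting the element over $t$ therefore turns $M$ into a graph. It is a
split wheel in which members of $f$ may have zero, one, or two copies, and
other edges covered by pieces may be absent. In addition, each piece is a
vertex joined to $x$, $x'$, $h$, and one of $w_{\pm1}$. Both $x$ and $x'$ have
degree at least four, as $M$ is solid. By Claim~\ref{c3}, the edges at either
vertex are: $e$; one edge to $P$; at most one \emph{forward} edge, which is a
copy of $\varepsilon$ or goes to a piece that is a source of $\varepsilon$;
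and copies of $\alpha$ and $\delta$, which go to $h$. So both are adjacent to
$h$.

If both have forward edges, then contract their common forward neighbour and
the path $w_1\cdots w_{-1}$ to one vertex. This vertex forms a $K_5$ with $x$,
$x'$, $h$, and $P$. So one of them, say $x'$, has no forward edge. It
therefore carries both $\alpha$ and $\delta$, while $\varepsilon$ is at $x$.
Selecting the lift of $P$ that places $\beta$ at $x$ gives the signature
$\alpha\oplus\delta$. This is not local, a contradiction.
\end{proof}

All pieces are now plain and pure. Hence $R$ is a coset of a space generated
by diagonals and single elements, and $S_0$ is even in every member of $R$. By
Lemma~\ref{nonlocal} and Claim~\ref{c2}, $R$ meets $[S_0]-[S_{n+1}]$. So it
contains $\rho=\alpha\oplus\gamma$, which lies in no $[S_j]$ other than
$[S_0]$. Apply Lemma~\ref{step} to $\rho$ and each generator $u$. If $n\ge4$,
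then $\rho\oplus u\in[S_0]$, so $R\subseteq[S_0]$. If $n=3$, then
$\rho\oplus u$ is in $\Pi_1$ or is an even subset of $S_0$, so
$R\subseteq\Pi_1$. Both are impossible, so Case~2 does not occur.
\end{proof}

\begin{prop}\label{solid}
Let $M\in\cK$ be solid.
\begin{enumerate}[(i)]
\item If $M$ has an \mkf-minor, then $M$ is $P_{11}$, $P_{12}$, $P_{13}$,
$T_{12}$, or a matroid in the first two rows of the table in
Section~{\rm\ref{s:four}}.
\item If $M\in\cK_0$ and $M$ has a $\Delta_4$-minor, then $M$ is $C_{11}$,
$C_{12}$, $\Delta_r$ with $r\ge4$, or $N_\cL$ with $|\cL|\ge4$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the rank. The table settles rank four. Otherwise choose
$e$ so that $M/e$ retains the given minor. By Lemma~\ref{core}, $M/e$ has a
core $N$ with that minor. Since $N$ is in the same class as $M$, it appears in
the same list. Now apply Lemmas~\ref{smallcore}, \ref{fanocore},
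and~\ref{mobcore}, noting that a symmetry of $\Delta_4$ exchanges $\Pi_0$ and
$\Pi_1$.
\end{proof}

\subsection{From vertical to internal connectivity}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed matroids are in $\cK$, by Tutte's theorem,
Proposition~\ref{mobfree}, and Lemma~\ref{sporfree}.

Conversely, let $M\in\cK$ be internally $4$-connected and not cographic. If
$M$ is regular, then it has an \mkf-minor. Otherwise we apply
Theorem~\ref{zhou} and Lemma~\ref{ups}. Either $M$ is one of the M\"obius
matroids $F_7$, $F_7^*$, and $\Upsilon_6$, or it has an \mkf- or
$\Delta_4$-minor. Assume the latter. Let $N$ be a core of $M$ with an
\mkf-minor if $M$ has one, and with a $\Delta_4$-minor otherwise.

Let $T=T_P$ for some piece $P$. The pieces on $T$ and the elements in $T$ form
a set $X$ with $\lambda(X)\le2$. Every piece has at least three elements, and
$N$ has at least seven points outside $T$. So $|E(M)-X|\ge7$, and hence $X$ is
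a single $Y$ on $T$. Thus $M$ is obtained from $N$ by deleting some triangles
and placing a $Y$ on each. By Lemmas~\ref{yd} and~\ref{allow}, $N$ is listed
in Proposition~\ref{solid} and these triangles are allowable. If there are
none, we are done. Otherwise there are three cases. In each we may remove
unwanted $Y$'s by Lemma~\ref{yd}.

Suppose that $N=M_{4,11}$. One $Y$ gives $M_{5,11}$. If there are $Y$'s on
both $\{z_0,12,34\}$ and $\{z_0,13,24\}$, contract $23$. The two lines then
coincide, and $\{01,02,04\}$ is a third $Y$ on this line. This gives \mkt.

Suppose that $N=N_\cL$ with $|\cL|\ge4$. Then $M^*$ is obtained from $N^*$ by
replacing some triads $Y_L$ with the lines $L$. Any other line of $\cL$ meets
such an $L$. So $M^*$ has a parallel pair, or a triangle that meets a triad.
This is impossible.

Finally, suppose that $N=\Delta_{n+1}$. If $S_0$ and $S_n$ both carry $Y$'s,
contract $t$. Both $Y$'s then lie on the triangle $hw_{-1}w_0$, and
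contracting the other rim vertices of the wheel to one vertex gives a third.
So each spoke is in at most one of the chosen stars. A $Y$ on $S_j$ has the
form $\{r,r+r_{j-1},r+r_j\}$. It inserts a new rim element $r$ between
$r_{j-1}$ and $r_j$, and replaces $s_j$ with two spokes. Hence $M$ is a
restriction of some $\Delta_{m+1}$ that contains $t$ and all spokes, but omits
a rim element.

Relabel accordingly. Each face is a cocircuit of $\Delta_{m+1}$, and $M$ has
no series pair. So $M$ contains at least one of $r_j$ and $r_{j+m}$ for every
$j$. If it contains only $r_j$, then $\{s_j,r_j,s_{j+1}\}$ is a triad. No
triangle meets this triad, so $r_{j+1}\notin E(M)$. Continuing around the
ladder, we find that $r_i\in E(M)$ exactly when $i\equiv j\pmod2$, and that
$m$ is odd. Thus $M\cong\Upsilon_{m+1}$.
\end{proof}

\appendix
\section{Case-checking}\label{s:app}

We write $W_i$ for the triangle $\{a_i,a_{i+1},c_i\}$ of $P_{11}$.

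\begin{proof}[Proof of Lemma~\ref{sporsig}]
Let $\rho$ be admissible.

\smallskip\noindent\emph{The matroid \mkf.}
Represent $\rho$ by a set that avoids the edges at $0$, that is, by a graph
$\Gamma$ on $\{1,2,3,4\}$. A $4$-cycle in $\Gamma$ gives an odd wheel with hub
$0$. If $\Gamma$ is $\{12,13\}$ or $\{12,13,23\}$, then $012,124,134,013$ is
an odd wheel. The remaining graphs are the matchings, $K_{1,3}$, the paw
($K_{1,3}$ plus an edge), and the three-edge path. The last three are
equivalent to an edge, two disjoint edges, and a pentagon respectively. The
pentagon $01234$ has $\Gamma=\{13,23,24\}$. Removing $23$ leaves two disjoint
edges. Adding the chord $14$, or removing $12$ and $34$ from the pentagon,
creates a $4$-cycle in $\Gamma$. This proves (i).

\smallskip\noindent\emph{The matroid $M_{4,11}$.}
Define $\Gamma$ in the same way. If it is a matching, we are done. If it is
$K_{1,3}$ and $z_0\in\rho$, then $\rho$ is an edge $0i$. By (i) and symmetry,
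the other cases are covered by the following odd wheels.
\begin{center}
\begin{tabular}{l|l|l}
$\Gamma$ & $z_0$ & odd wheel\\\hline
contains $12,23,34$ & in $\rho$ & $012,\ 023,\ 034,\ \{z_0,12,34\}$\\
$\{12,13,14\}$, possibly with $23$ & not in $\rho$ & $012,\ 013,\ \{z_0,13,24\},\ \{z_0,12,34\}$\\
$\{12,13,34\}$ & not in $\rho$ & $013,\ 012,\ 124,\ \{z_0,13,24\}$
\end{tabular}
\end{center}
This proves (ii).

\smallskip\noindent\emph{The matroids $D_{12}$, $M_{4,13}$, $M_{4,14}$, and $\PG$.}
Apply (ii) to each $z_i$ that is present. Two disjoint edges are collinear
with only one $z_i$, so we may assume that $\rho$ contains at most one edge
$p$. Moreover, $p$ avoids $i$ whenever $z_i\in\rho$. If $z_0,z_1\in\rho$, we
may take $p$ to be $23$ or absent. Then
\[
\{z_0,12,34\},\quad\{z_0,13,24\},\quad\{z_1,03,24\},\quad\{z_1,02,34\}
\]
is an odd wheel. If $\rho=p\oplus z_i$, then Lemma~\ref{allow}(ii) makes two
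disjoint edges admissible, which we have just excluded. So $\rho$ is trivial.

\smallskip\noindent\emph{The matroids $C_{11}$ and $C_{12}$.}
The matroid $C_{11}$ consists of an affine cube and its three edge directions
$p_1,p_2,p_3$. Its triangles correspond to the edges of the cube. Represent
$\rho$ by a set $J$ of vertices, so that the odd triangles form the cut of
$J$. There are two kinds of odd wheel:
\begin{enumerate}[(a)]
\item two vertices on opposite faces, each having both its edges in that face
cut;
\item a path of cut edges with directions $p_i,p_j,p_k,p_i$, where $i,j,k$ are
distinct.
\end{enumerate}
A face that meets $J$ oddly has a vertex with both edges cut. So if $|J|$ is
even, then (a) shows that all faces are even, and $J$ is the support of an
affine function. If $|J|$ is odd, then $J$ differs from such a support in one
vertex $v$. In both cases the affine function involves at most one coordinate,
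by (a). In the odd case it is constant, since otherwise there is a path of
type (b) with middle vertex $v$. So $J$ or its complement is empty, a face, or
a vertex, and $\rho$ is trivial.

Every single-element deletion of $C_{12}$ is isomorphic to $C_{11}$. Deleting
one element shows that $\rho$ has a representative of size at most two.
Deleting an element outside that representative shows that $\rho$ is trivial.

\smallskip\noindent\emph{The matroids $P_{11}$ and $T_{12}$.}
Contracting $g$ identifies $\Sigma(P_{11})$ with $\Sigma(\mkf)$, so (i)
applies. If $\rho$ is a pair of disjoint edges, then Lemma~\ref{allow}(ii)
gives an extension of $P_{11}$ in $\cK$. It is a coextension of $M_{4,11}$
whose signature restricts to a pentagon, contradicting (ii). The pentagon
$\{a_i\}$ is equivalent to $g$. Up to dihedral symmetry, there are two
pentagons besides this one and $\rho_*$. They have the following odd wheels.
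\begin{center}
\begin{tabular}{l|l|l}
$\rho$ & contract & odd wheel\\\hline
$\{c_0,a_1,c_1,a_3,a_4\}$ & $c_3$ & $W_2,\ W_4,\ \{g,a_0,c_1\},\ \{g,a_2,c_0\}$\\
$\{a_0,a_2,c_2,c_3,c_4\}$ & $c_2$ & $W_0,\ W_1,\ W_3,\ \{g,a_4,c_0\}$
\end{tabular}
\end{center}
(In the first line we identify $a_3$ with $a_4$, and in the second $a_2$ with
$a_3$; the triangles $W_3$ and $W_2$ are even in the respective cases.) This
proves (iii). Since $T_{12}^*$ is $P_{11}^*$ extended by $\rho_*$, it follows
that $T_{12}$ is rigid.

\smallskip\noindent\emph{The matroids $P_{12}$ and $P_{13}$.}
Suppose that $\rho\in A(P_{12})$ restricts to $\rho_*$. If $f_0\in\rho$, then
$W_1,W_2,W_3,\{f_0,c_1,c_3\}$ is an odd wheel. If $f_0\notin\rho$, then
$\{f_0,g,a_1\},W_1,W_2,\{f_0,c_2,c_4\}$ is an odd wheel in $P_{12}/c_0$.

So a non-trivial $\rho$ has the form $p\oplus f_0$. If $p\in\{g,a_0\}$, then
Lemma~\ref{allow}(ii) makes $g\oplus a_0$ admissible, contradicting (iii).
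Otherwise contract $g$, and use $f_0$ in place of $a_0$. By (i), $p$ and $a_0$
are disjoint edges. Lemma~\ref{allow}(ii) now adds to $P_{11}$ a point lying
over some $z_i$, which again contradicts (ii). Hence $P_{12}$ is rigid.

Both $P_{13}\del f_0$ and $P_{13}\del f_1$ are rigid, so the only non-trivial
candidate for $P_{13}$ is $f_0\oplus f_1$. Lemma~\ref{allow}(ii) would then
make $f_0\oplus c_0$ admissible, which it is not. This completes (iv).

\smallskip\noindent\emph{The matroids $N_\cL$.}
We work in the dual. Write $\rho=\pi\oplus\bigoplus_{L\in\cS}y_L$, where
$\pi\in\Pi$ and $\cS\subseteq\cL$. We say a line $K$ \emph{omits} $p\in K$ if
we contract $y_K\oplus p$. This supplies the two points of $K-p$, and replaces
$y_K$ with $p$ in $\rho$. Three non-concurrent lines can omit
\emph{cyclically}, in two ways, with each omitting a different intersection
point. They then supply all six of their points.

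Let $L\in\cS$, and let every other line omit a point, so that $\rho$ becomes
$y_L\oplus\pi'$. Applying Lemma~\ref{quad} to $Y_L\cup\{\rho\}$ gives the
following.
\begin{itemize}
\item[$(\dagger)$] If at most one point of $\Pi$ is missing, and any missing
point is on $L$, then $\pi'\in\spn L$.
\end{itemize}

Suppose that $\cS=\{L\}$, and take three other lines. If they are concurrent,
let two omit the common point and the third omit its point on $L$. If not, let
them omit cyclically. The seventh point is then on $L$, or is an element, or
can be supplied by a further line. So $(\dagger)$ gives $\rho\in[Y_L]$.

It remains to exclude $|\cS|\ge2$. If $|\cL|\ge5$, we can discard a line $K$
with $|\cS-\{K\}|\ge2$, by letting it omit a point that lies on another line
and deleting surplus points. So assume that $|\cL|=4$.

Suppose that no three lines are concurrent. Take distinct $L,K\in\cS$, and let
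the lines other than $L$ omit cyclically. Then let $K$ omit $K\cap L$ instead.
Both selections satisfy the hypothesis of $(\dagger)$, but the two values of
$\pi'$ differ by a vector outside $\spn L$. This is a contradiction.

So let $L_1,L_2,L_3$ meet in $z$, and let $K$ be the fourth line. We may
assume that $L_1\in\cS$. The lines $L_2,L_3,K$ define a copy of $\Delta_4$,
whose uncovered point $t$ lies on $L_1$. Letting $L_1$ omit $z$ or $z\oplus t$
gives two members of $A(\Delta_4)$ that differ by $t$. They are not in
$\Pi=\Pi_1$, so Lemma~\ref{step} puts them in $\Pi_0$. This means that
$|\cS|=3$ and $\pi\oplus z\in\{0,t\}$. We may assume that $L_2\in\cS$. Let
$L_2,L_3,K$ omit cyclically, with $L_2$ omitting $z$. The other two omitted
points are off $L_1$, and exactly one of them contributes to $\pi'$. So
$\pi'\notin\spn{L_1}$, contradicting $(\dagger)$. This proves (v).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sporfree}]
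The matroids of rank four are too small to contain \mkt. The matroid
$M^*(K_{3,3})$ has rank four and no cocircuit of size at most three. To obtain
it from $N_\cL^*$ we would have to delete each $Y_L$ or contract one of its
elements, and this leaves rank at most three.

The matroids $M_{5,11}$, $P_{11}$, and $P_{12}$ are restrictions of $P_{13}$,
which has rank five. So suppose that $P_{13}$ has an \mkt-restriction. The
five triangles $W_i$, together with $\{f_0,c_1,c_3\}$, $\{f_1,c_2,c_4\}$, and
$\{f_0,f_1,c_0\}$, cover each element of $P_{13}\del g$ twice and span its
cycle space. Hence $P_{13}\del g$ is cographic, and the restriction contains
$g$. Contracting $g$ gives an odd wheel in \mkf, for a signature obtained from
a pentagon by removing at most two consecutive edges. This signature is a
pentagon or two disjoint edges. Whichever vertex we call $0$, the graph
$\Gamma$ is then a matching, a paw, or a path. It has no $4$-cycle, so there
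is no odd wheel.

Finally, $T_{12}$ is obtained by coextending \mkf\ by two complementary
pentagons. The affine maps of $\mathbb Z_5$ preserve this pair and are
transitive on edges. So every single-element contraction of $T_{12}$ is
isomorphic to $P_{11}$ or to $T_{12}/a_0$. Write $k_i=c_i+e$. In $T_{12}/a_0$
the basis $k_4,e,k_0,k_1,k_3$ has cyclically consecutive sums
$a_4,a_1,a_2,g,a_3$ and total $k_2$. So this contraction is also $P_{11}$. As
$r(T_{12})=6$, it follows that $T_{12}\in\cK$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ups}]
By Theorem~\ref{split}, it suffices to examine the $3$-connected
single-element extensions and coextensions of $\Upsilon_6$. Write $\Upsilon_6$
as the set of vectors $t$, $a_i$, and $k_i=a_i+a_{i+1}+t$, where
$i\in\mathbb Z_5$.

Extend by a new point $q=\eta t+\sum\eta_ia_i$. Contracting $k_1$ and $k_3$ in
$\Upsilon_6$ leaves nine points of $\PG$. The only $4$-circuit in their
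complement is
\[
\{a_0+t,\ a_0+a_1,\ a_0+a_3+t,\ a_0+a_1+a_3\}.
\]
The image of $q$ lies in this set when $\eta_0=1$ and
$\eta_1+\eta_4\ne\eta$. We then have a solid ten-point minor of rank four,
which is $\Delta_4$ or \mkf. So by rotation we may assume that
$\eta_{i-1}+\eta_{i+1}=\eta$ whenever $\eta_i=1$. Up to symmetry, the new
points with this property are $\sum a_i$ and $a_0+a_2$. The first gives
$T_{12}$, which has an \mkf-minor. For the second, contracting $a_1$ and $k_3$
gives $\Delta_4$.

For coextensions we use $\Upsilon_6^*\cong P_{11}$, and show that every simple
extension of $P_{11}$ by a point $q$ has an $M^*(K_{3,3})$-minor. If $q$ lies
over some $z_i$, then contracting $g$ gives $M_{4,11}$, which contains
$M^*(K_{3,3})$. Otherwise, up to symmetry, $q$ is $g+a_0$ or $g+c_2$. Contract
$c_0$ or $a_0$ respectively. The result contains the basis $a_1,\dots,a_4$,
its four cyclically consecutive sums, and its total. This is $M^*(K_{3,3})$,
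by Lemma~\ref{quad}.
\end{proof}

\end{document}
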